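\documentclass{amsproc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Y}{\mathbb{Y}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Anchored expansion and graph speed]{Anchored expansion and graph speed of distributional lattices}
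\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distributional lattice is a random analogue of a lattice in a Riemannian symmetric space. Its Delaunay graph is known to be invariantly nonamenable exactly when the space is nonamenable. We show that for Poisson and determinantal processes, in every symmetric space, this equivalence holds with anchored vertex expansion in place of invariant nonamenability. The degree--weighted form of anchored expansion holds for the Poisson--Delaunay graph only in the hyperbolic plane, which disproves a conjecture of Benjamini, Paquette and Pfeffer in its original form. We also determine the nonamenable spaces in which simple random walk on every distributional lattice has positive graph speed: up to compact factors, they are the spaces of rank one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Riemannian symmetric spaces}

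Throughout, $\M$ is a noncompact Riemannian symmetric space with distance $d$, volume $\vol$ and base point $o$. It splits isometrically as
\[
  \M=\M_-\times\R^j\times\M_c,
\]
where $\M_-$ is of noncompact type and $\M_c$ is compact (see \cite[Section 8.3]{Wolf}). The space is nonamenable exactly when $\M_-$ is not a point. By the \emph{rank} of $\M$ we mean $\operatorname{rank}(\M_-)+j$, so that the compact factor is not counted. Thus the nonamenable spaces of rank one are the real, complex, quaternionic and octonionic hyperbolic spaces, and their products with compact spaces. The spaces $\mathbb{H}^2\times\R$, $\mathbb{H}^2\times\mathbb{H}^2$ and $\mathrm{SL}_3(\R)/\mathrm{SO}_3(\R)$ have rank two.

\subsection*{Distributional lattices}

Let $\cP\subset\M$ be a locally finite set, whose points we call \emph{nuclei}. The Voronoi cell of $x\in\cP$ is $\cV(x)=\{u: d(u,x)=d(u,\cP)\}$. The \emph{Delaunay graph} $G$ joins two nuclei when their cells meet in codimension one, that is, in a set of positive $(\dim\M-1)$--dimensional Hausdorff measure. Some authors join nuclei whenever their cells meet. Our proofs apply to that convention as well.

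A simple point process is \emph{stationary} if its law is invariant under all isometries. Following Paquette \cite{Paq}, a \emph{distributional lattice} is the Palm process $\cP_o$ of a stationary process $\cP$ of positive finite intensity for which $\E\vol(\cV(o))<\infty$ and $\E\deg(o)<\infty$. An invariant statement holds almost surely at $o$ for $\cP_o$ if and only if it holds almost surely at every nucleus of $\cP$. We pass between the two freely.

\begin{definition}\label{def:tails}
A stationary process $\cP$, or its Palm process, has \emph{Poisson tails} if there are $\alpha,\alpha'>0$ so that for all bounded Borel sets $A$,
\[
  \Pr[\cP\cap A=\emptyset]\le e^{-\alpha\vol(A)}
  \qquad\text{and}\qquad
  \E\, e^{|\cP\cap A|}\le e^{\alpha'\vol(A)}.
\]
\end{definition}

Stationary Poisson processes have Poisson tails. So do stationary determinantal processes with Hermitian kernel, because for these $|\cP\cap A|$ is a sum of independent Bernoulli variables \cite[Theorem 4.5.3]{HKPV}. By Lemma~\ref{lem:stab}, every process with Poisson tails gives a distributional lattice.

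\subsection*{Amenability}

The main theorem of \cite{Paq} (Theorem 1.7 there) states that the Delaunay graph of a distributional lattice is \emph{invariantly} amenable, in the sense of \cite{AL}, if and only if $\M$ is amenable. Invariant nonamenability constrains invariant random partitions of the graph. Anchored expansion is a stronger property, which constrains every large connected set containing the root.

For a finite set $S$ of vertices, let $\partial_VS$ be the set of vertices of $S$ with a neighbor outside $S$. Let $\partial_ES$ be the set of edges leaving $S$, and let $\Vol(S)$ be the sum of the degrees in $S$. The two anchored expansion constants are
\[
  i_V^*=\liminf_{|S|\to\infty}\frac{|\partial_VS|}{|S|}
  \qquad\text{and}\qquad
  i_E^*=\liminf_{|S|\to\infty}\frac{|\partial_ES|}{\Vol(S)},
\]
where $S$ ranges over the finite connected sets containing $o$.

Benjamini, Paquette and Pfeffer \cite{BPP} proved that $i_E^*>0$ for the Poisson--Delaunay graph in $\mathbb{H}^2$, and they conjectured the same for real hyperbolic spaces of every dimension \cite[Conjecture 1.8]{BPP}. Benjamini, Krauz and Paquette \cite{BKP} proved that $i_V^*>0$ in all real hyperbolic spaces, for Poisson and determinantal processes among others. Their proof uses the convexity of the cells and a bound on the volume of hyperbolic convex hulls, and it leaves the positivity of $i_E^*$ undecided. Our first theorem covers every symmetric space.

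\begin{theorem}\label{thm:anchored}
The following are equivalent.
\begin{enumerate}
  \item $\M$ is amenable.
  \item Every distributional lattice with Poisson tails has $i_V^*=0$ almost surely.
  \item Some distributional lattice with Poisson tails has $i_V^*=0$ with positive probability.
\end{enumerate}
Moreover, if $\M$ is nonamenable and $\cP_o$ has Poisson tails, there is a constant $c=c(\M,\alpha,\alpha')>0$ so that almost surely all but finitely many finite connected sets $S\ni o$ satisfy
\begin{equation}\label{eq:main}
  |\partial_VS|\ge c\max\{|S|,\diam_{\M}(S)\}.
\end{equation}
\end{theorem}

Some hypothesis on the process is needed: every nonamenable $\M$ carries a distributional lattice with $i_V^*=i_E^*=0$ (Example~\ref{ex:heavy}). Nor can $i_V^*$ be replaced by $i_E^*$.

\begin{theorem}\label{thm:degree}
Let $G$ be the Poisson--Delaunay graph in $\M$, at any intensity. Almost surely, $i_E^*>0$ if $\M$ is a hyperbolic plane, and $i_E^*=0$ otherwise. If $\M$ is nonamenable and $\dim\M\ge3$, then almost surely
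\begin{equation}\label{eq:half}
  \liminf_{|S|\to\infty}\frac{\log|\partial_ES|}{\log\Vol(S)}=\frac12,
\end{equation}
where $S$ ranges over the finite connected sets containing $o$.
\end{theorem}

The planar case is the theorem of \cite{BPP}. In every higher dimension their conjecture is false with the definition of anchored expansion that they use, so the vertex form proved in \cite{BKP} is the correct one.

\subsection*{Speed of the random walk}

Let $(X_n)$ be simple random walk on the Delaunay graph of a distributional lattice, started at $o$. By the subadditive ergodic theorem the \emph{graph speed}
\[
  s^G=\lim_{n\to\infty}\frac{d_G(o,X_n)}{n}
\]
exists almost surely. For nonamenable $\M$, \cite[Corollary 1.10]{Paq} states that the \emph{embedded speed} $\lim d(o,X_n)/n$ is positive for every distributional lattice. Positivity of $s^G$ is shown there for Poisson processes in simply connected spaces of nonpositive curvature. Theorem~\ref{thm:anchored} removes the conditions on the space.

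\begin{corollary}\label{cor:speed}
If $\M$ is nonamenable and $\cP_o$ has Poisson tails, then $s^G>0$ almost surely.
\end{corollary}

\begin{proof}
Applying \eqref{eq:main} to a shortest path from $o$ to $x$ gives $d_G(o,x)+1\ge c\,d(o,x)$ for all but finitely many nuclei $x$. The total length of the edges at $o$ is integrable by Lemma~\ref{lem:stab}, and the embedded speed is positive by \cite[Corollary 1.10]{Paq}.
\end{proof}

For general distributional lattices, positivity of the graph speed is decided by the rank.

\begin{theorem}\label{thm:speed}
Let $\M$ be nonamenable.
\begin{enumerate}
  \item If $\M$ has rank one, every distributional lattice has $s^G>0$ almost surely.
  \item If $\M$ has rank at least two, there is a distributional lattice with $s^G=0$ almost surely. It can be chosen so that $\deg(o)$ and $\diam\cV(o)$ have finite moments of all orders.
\end{enumerate}
\end{theorem}

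Part (1) makes no assumption on the lengths of the edges or on the growth of the graph. Part (2) shows that in higher rank the hypothesis of Corollary~\ref{cor:speed} cannot be replaced by moment conditions on the typical cell.

\subsection*{Outline of the paper}

Section~\ref{sec:general} collects general facts about Delaunay graphs. Section~\ref{sec:anchored} proves Theorem~\ref{thm:anchored}. As in \cite{CP,BKP} the proof is a union bound over lattice animals, but the only geometric input is a linear isoperimetric inequality, used twice. Section~\ref{sec:traps} proves Theorem~\ref{thm:degree}, using the classical fact that points on two skew lines have quadratically many Delaunay edges (see \cite{Eri}). Sections~\ref{sec:rankone} and~\ref{sec:higher} prove the two parts of Theorem~\ref{thm:speed}. When $j=0$, the construction in Section~\ref{sec:higher} uses the touching of low--intensity Voronoi cells in higher rank, which was discovered by Fraczyk, Mellick and Wilkens \cite{FMW} and proved at positive intensity by Greb\'ik and Recke \cite{GR}.

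\section{General properties of Delaunay graphs in symmetric spaces}
\label{sec:general}

We write $B(x,r)$ for the open ball, $f(r)$ for its volume, and $N_r(A)$ for the closed $r$--neighborhood of $A$. Covering a large ball by smaller ones and using Bishop's volume comparison gives
\begin{equation}\label{eq:upper}
  f(r+t)\le Ce^{Ct}f(r)\qquad(r\ge1,\ t\ge0).
\end{equation}
If $\M$ is amenable, then $f(r)$ is comparable to $r^j$ for $r\ge1$. Otherwise we have the following standard inequality.

\begin{lemma}\label{lem:cheeger}
If $\M$ is nonamenable, there is an $h>0$ so that
\[
  \vol(N_r(A))\ge e^{hr}\vol(A)
\]
for all bounded Borel sets $A$ and all $r\ge0$. In particular $f(r+t)\ge e^{ht}f(r)$.
\end{lemma}

\begin{proof}
A Busemann function of $\M_-$, viewed as a function on $\M$, has unit gradient and constant Laplacian $h>0$. Its gradient flow at time $r$ maps $A$ into $N_r(A)$ and multiplies volume by $e^{hr}$.
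\end{proof}

A \emph{net} is a set whose points are at mutual distance at least $1$ and whose closed $1$--neighborhood is $\M$. A ball of radius $r>1$ contains between $f(r-1)/f(1)$ and $f(r+1)/f(1/2)$ points of a net. Stationary random nets exist. To build one, run through a sequence of independent Poisson processes of intensity one, and at each stage accept the new points that are at distance at least $1$ from all other new points and from all points accepted earlier.

\begin{lemma}\label{lem:delaunay}
Let $\cP$ be locally finite, and let $x,y\in\cP$ be distinct.
\begin{enumerate}
  \item If $x\sim y$, some open ball containing no nucleus has $x$ and $y$ on its boundary.
  \item The nuclei of the cells meeting a connected open set induce a connected subgraph.
  \item If a closed ball has $x$ and $y$ on its boundary and contains no other nucleus, then $x\sim y$.
  \item If $N_\rho(\cP)=\M$, then changing $\cP$ outside $B(x,3\rho)$ changes neither the cell nor the neighbors of $x$.
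\end{enumerate}
\end{lemma}

\begin{proof}
A cell contains every minimizing geodesic from one of its points to its nucleus. Since geodesics do not branch, the points of such a geodesic other than the first lie in no other cell.

For (1), center the ball at a common point of the two cells. For (2), remove from the open set the points where two nonadjacent cells meet. These form a closed set that is null for Hausdorff measure of codimension one, so the remainder is connected, and it still meets each of the cells in question. A partition of the nuclei with no edges across would disconnect it. For (3), apply (2) to a small ball about the center. For (4), a point at distance slightly more than $\rho$ from $x$ is still closer to another nucleus after the change. So the cell stays within distance $\rho$ of $x$, and only nuclei within distance $2\rho$ of $x$ affect it.
\end{proof}

\begin{lemma}\label{lem:stab}
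Let $\cP$ have Poisson tails, and let $z\in\M$. There is a radius $\tau(z)$, determined by $\cP$, with the following properties.
\begin{enumerate}
  \item For every locally finite $\cP'\supset\cP$, if the $\cP'$--cell of $x$ meets $N_1(z)$, then this cell and all neighbors of $x$ lie in $B(z,4\tau(z))$.
  \item The variables $\tau(z)$ and $Y(z)=|\cP\cap B(z,4\tau(z))|$ have finite moments of all orders, and their laws do not depend on $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\tau(z)$ be the least integer $r\ge3$ so that for every $s\ge r$, every open ball of radius $s$ centered in $N_{3s}(z)$ meets $\cP$. If the cell of $x$ meets $N_1(z)$, then $d(x,z)<\tau+2$. A ball of radius $s\ge\tau$ with $x$ on its boundary is therefore centered in $N_{3s}(z)$, and so it meets $\cP$. Hence the cell of $x$ lies in $B(x,\tau)$ and its neighbors lie in $B(x,2\tau)$, which proves (1).

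Moving the center of an empty ball to a fixed net shows that for integers $r\ge3$,
\[
  \Pr[\tau>r]\le C\sum_{m\ge r}f(3m+5)e^{-\alpha f(m-1)}.
\]
The function $f$ is either comparable to $r^j$ with $j\ge1$ or bounded between two growing exponentials. In both cases $f(4\tau)$ has all moments. Definition~\ref{def:tails} also gives $\E|\cP\cap B(z,4r)|^k\le C_k(1+f(4r))^k$. Summing over the values of $\tau$ and applying Cauchy--Schwarz proves (2).
\end{proof}

\section{Anchored expansion}
\label{sec:anchored}

This section proves Theorem~\ref{thm:anchored}. We work with the stationary process, rooted at a nucleus whose cell contains $o$. The constants do not depend on $o$. Letting $o$ run over a countable dense set then gives the conclusions at every nucleus, and hence for the Palm process.

\begin{proof}[Proof of \eqref{eq:main}]
Fix a net $\Lambda$ and a point $z_0\in\Lambda$ with $d(o,z_0)\le1$. Join points of $\Lambda$ at distance at most $2$, and let $\Delta$ bound the degrees of this graph. An \emph{animal} is a finite connected subset of $\Lambda$ containing $z_0$. There are at most $(e\Delta)^n$ animals of size $n$. Set
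\[
  \theta=(e^h-1)f(1/2)/f(4).
\]
We claim that there are constants $K$ and $R$ so that almost surely, every animal $A$ of sufficiently large size $n$ satisfies
\begin{equation}\label{eq:animal}
  |\cP\cap N_1(A)|\le Kn
  \qquad\text{and}\qquad
  |\{z\in A: d(z,\cP)>R\}|\le\theta n/2.
\end{equation}
For a fixed $A$, the first inequality fails with probability at most $e^{(\alpha'f(1)-K)n}$. If the second fails, then $\cP$ misses $N_R(A'')$ for some $A''\subset A$ with $|A''|\ge\theta n/2$. The balls $B(z,1/2)$ with $z\in A''$ are disjoint, so Lemma~\ref{lem:cheeger} gives
\[
  \vol(N_R(A''))\ge e^{h(R-1/2)}f(1/2)\,\theta n/2 .
\]
There are at most $2^n$ choices of $A''$. For large $K$ and $R$, the probability that some animal of size $n$ violates \eqref{eq:animal} is therefore at most $2e^{-n}$. The claim follows from Borel--Cantelli.

Now let $S$ be a finite connected set containing the root, and let $U$ be the union of its cells. By Lemma~\ref{lem:stab}, $U$ is compact. It is also connected, so $A=\Lambda\cap N_1(U)$ is an animal. Let $n=|A|$. Since $S\subset U\subset N_1(A)$, only finitely many sets $S$ give a particular value of $n$, and we may assume \eqref{eq:animal}. Then
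\begin{equation}\label{eq:size}
  |S|\le Kn\qquad\text{and}\qquad\diam_\M(S)\le2n.
\end{equation}

Let $A'=\Lambda\cap N_1(\partial U)$, a subset of $A$. The set $N_2(U)$ contains $n$ disjoint balls of radius $1/2$, and
\[
  N_3(U)\setminus N_2(U)\subset N_3(\partial U)\subset N_4(A').
\]
Lemma~\ref{lem:cheeger} applied to $N_2(U)$ gives $|A'|f(4)\ge(e^h-1)f(1/2)n$, that is, $|A'|\ge\theta n$. So at least $\theta n/2$ points $z\in A'$ have $d(z,\cP)\le R$.

For such a $z$, choose $u\in\partial U$ with $d(z,u)\le1$. The cells containing $u$ include one with nucleus in $S$ and one with nucleus outside $S$. By Lemma~\ref{lem:delaunay}(2), applied to a small ball about $u$, one of these cells has its nucleus $x$ in $\partial_VS$. Moreover
\[
  d(z,x)\le1+d(u,\cP)\le R+2 .
\]
Each $x$ arises from at most $f(R+3)/f(1/2)$ points $z$. Hence $|\partial_VS|\ge cn$, and \eqref{eq:size} completes the proof.
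\end{proof}

\begin{proof}[Proof of the equivalence]
We have just shown that (3) implies (1), and (2) implies (3) because of the Poisson process. Suppose then that $\M=\R^j\times\M_c$. Let $D_r$ be the product of $\M_c$ with the open Euclidean ball of radius $r$ about the base point. Let $S_r$ be the set of nuclei whose cells meet $D_r$. It is finite and connected, and it contains the root.

Every edge of $\partial_ES_r$ has an endpoint whose cell meets $\partial D_r$. We can cover $\partial D_r$ by $O(r^{j-1})$ sets $N_1(z)$, each of which accounts for at most $Y(z)^2$ edges. So $\E|\partial_ES_r|=O(r^{j-1})$.

On the other hand, $D_r$ contains $m\ge cr^j$ disjoint sets of volume $4/\alpha$. The probability that at least half of them are empty is at most $2^me^{-2m}$. Hence $|\partial_ES_r|/|S_r|\to0$ in probability, and almost surely along a subsequence. This gives $i_V^*=i_E^*=0$.
\end{proof}

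\section{Traps}
\label{sec:traps}

In this section $\M$ is nonamenable of dimension $D$. We construct small clusters of nuclei that have many internal edges and few external ones.

Fix a finite subset $\Sigma$ of the sphere of radius $10$ in $\R^D$, such that every point of that sphere is within distance $1$ of $\Sigma$. For $z\in\M$ and small $\epsilon$, identify $T_z\M$ with $\R^D$ and put $\psi(v)=\exp_z(\epsilon v)$. Then
\begin{equation}\label{eq:chart}
  d(\psi(v),\psi(v'))=\epsilon|v-v'|(1+O(\epsilon^2))\qquad(|v|,|v'|\le30).
\end{equation}
Suppose that the nuclei in $B(z,30\epsilon)$ consist of a nonempty \emph{cluster} inside $B(z,2\epsilon)$ and a \emph{shield}, which has one point within $\epsilon/10$ of each point of $\psi(\Sigma)$. A point at distance $10\epsilon$ from $z$ is closer to the shield than to the cluster. So the cells of the cluster lie in $B(z,10\epsilon)$, and their neighbors lie in $B(z,22\epsilon)$. In other words,
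\begin{equation}\label{eq:shield}
  \text{the cluster is adjacent only to itself and to the shield.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The amenable case was settled in Section~\ref{sec:anchored}. A nonamenable space of dimension two is a hyperbolic plane, for which we refer to \cite{BPP}. It remains to prove \eqref{eq:half} when $D\ge3$. The lower bound follows from \eqref{eq:main}, since
\[
  \Vol(S)\le|S|^2+|\partial_ES|\le C|\partial_ES|^2
\]
for all large $S$.

For the upper bound, let $N$ be large and take $\epsilon=N^{-2}$. In $\R^3\subset\R^D$ consider the points
\[
  a_i=(i/N,0,-1),\qquad b_k=(0,k/N,1),\qquad 1\le i,k\le N.
\]
Call $z$ a \emph{trap} if the Poisson process $\Pi$ has exactly one point in $\psi(B(v,N^{-4}))$ for each $v\in\{a_i\}\cup\{b_k\}\cup\Sigma$, and no other point in $B(z,30\epsilon)$. Each of these sets has volume of order $N^{-6D}$, so
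\[
  \pi:=\Pr[z\text{ is a trap}]\ge e^{-CN\log N}.
\]

In a trap, the nucleus near $a_i$ is adjacent to the nucleus near $b_k$ for all $i$ and $k$. To see this, put $s=i/N$, $t=k/N$ and
\[
  u_\delta=(s,\,t,\,(s^2-t^2)/4+\delta),\qquad|\delta|\le N^{-3}.
\]
Then
\begin{gather*}
  |u_\delta-a_i|^2-|u_\delta-b_k|^2=4\delta,\\
  |u_\delta-a_{i'}|^2-|u_\delta-a_i|^2\ge N^{-2},\qquad
  |u_\delta-b_{k'}|^2-|u_\delta-b_k|^2\ge N^{-2}
\end{gather*}
for $i'\ne i$ and $k'\ne k$. By \eqref{eq:chart}, passing to the actual nuclei changes the rescaled squared distances by $O(N^{-4})$. Hence the two nuclei in question are strictly closer to $\psi(u_\delta)$ than all others. Their order is reversed as $\delta$ goes from $-N^{-3}$ to $N^{-3}$. For some $\delta$ they are equidistant, and Lemma~\ref{lem:delaunay}(3) applies.

Let $z\in B(o,n)$ be a trap. Let $S_z$ consist of its cluster and of the nuclei whose cells meet the open $\frac12$--neighborhood of a minimizing geodesic $[o,z]$. This set is connected, it contains the root, and $\Vol(S_z)\ge2N^2$. Cover the neighborhood by sets $N_1(z_l)$, $0\le l\le n$. Let $Y'(z_l)$ be the variable of Lemma~\ref{lem:stab} computed from $\Pi'=\Pi\setminus B(z,30\epsilon)$. By \eqref{eq:shield} and Lemma~\ref{lem:stab}(1),
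\[
  |\partial_ES_z|\le2N|\Sigma|+\sum_{l=0}^n\bigl(|\Sigma|+Y'(z_l)\bigr)^2 .
\]
Given that $z$ is a trap, $\Pi'$ has the law of $\Pi$ conditioned to miss $B(z,30\epsilon)$, an event of probability at least $1/2$. Therefore
\begin{equation}\label{eq:trapbd}
  \E\bigl[\,|\partial_ES_z|\bigm| z\text{ is a trap}\bigr]\le C(N+n).
\end{equation}

A fixed net has $m\ge ce^{hn}$ points in $B(o,n)$, and they are traps independently. Take $N=\lfloor c_1n/\log n\rfloor$ with $c_1$ so small that $m\pi\to\infty$. With probability tending to one there are at least $m\pi/2$ traps. By \eqref{eq:trapbd}, the expected number of traps with $|\partial_ES_z|>n\log n$ is at most $Cm\pi/\log n$. So with probability tending to one, and hence almost surely for infinitely many $n$, there is a $z$ with
\[
  |\partial_ES_z|\le n\log n\qquad\text{and}\qquad\Vol(S_z)\ge cn^2/\log^2n.\qedhere
\]
\end{proof}

\begin{example}\label{ex:heavy}
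Fix a small $\epsilon$ and a stationary net. Replace each point $z$ of the net by a uniformly rotated shield and a cluster of $N_z$ uniform points in $B(z,\epsilon)$. Here the $N_z$ are independent, with $\Pr[N_z\ge m]=m^{-3}$. Call these points the \emph{group} of $z$. Each group is connected, by Lemma~\ref{lem:delaunay}(2) applied to $B(z,11\epsilon)$. By \eqref{eq:shield}, a bounded number of edges leave each group. The cells are bounded and $\E N_z^2<\infty$, so the Palm process is a distributional lattice.

Almost surely, for all large $n$ some net point $z\in B(o,n)$ has $N_z\ge e^{hn/4}$. Let $S$ be the union of the $O(n)$ groups having a cell that meets the open unit neighborhood of $[o,z]$. Then $S$ is connected, $|S|\ge e^{hn/4}$ and $|\partial_ES|=O(n)$. Hence $i_V^*=i_E^*=0$.
\end{example}

\section{Graph speed in rank one}
\label{sec:rankone}

We first set up notation for this section and the next. Let $H$ be the transvection group of $\M$. It is the product of a semisimple group $H_-$ acting on $\M_-$, the translations of $\R^j$, and a compact group. It is unimodular and transitive, and it is a closed normal cocompact subgroup of the isometry group.

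Let $\cP$ be an $H$--invariant process with $0<\E\sum_{x\in\cP\cap B(o,1)}\deg(x)<\infty$. Sample $(\cP,X_0)$ from the probability measure proportional to
\begin{equation}\label{eq:Q}
  \E\sum_{x\in\cP\cap B(o,1)}\deg(x)\,\delta_{(\cP,x)},
\end{equation}
and let $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ be independent simple random walks from $X_0$. Call the resulting law $\Q$. Modulo $H$, this is the Palm law biased by the degree of the root. By the mass--transport principle, the law of $(\cP,(X_n)_{n\in\Z})$ modulo $H$ is invariant under time shifts and time reversal (see \cite[Theorem 1.9]{Paq} and \cite[Theorem 4.1]{AL}). The subadditive ergodic theorem gives
\begin{equation}\label{eq:kingman}
  \E_\Q\, s^G=\inf_n\frac{\E_\Q\, d_G(X_0,X_n)}{n}.
\end{equation}

For the rest of this section $\M=\M_-\times\M_c$, where $\M_-$ has rank one and so is negatively curved. Gromov products $(\cdot|\cdot)_x$ and convergence to $\partial\M_-$ refer to the $\M_-$ coordinate. For a geodesic line $\gamma$ in $\M_-$, let $t(x)$ be the parameter of the point of $\gamma$ nearest to the $\M_-$ coordinate of $x$, and let $d_\gamma(x)$ be the distance to that point. Since $\M_-$ is Gromov hyperbolic and $\M_c$ is bounded, there is a $\delta>0$ so that for all points of $\M$,
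\begin{gather}
  d(u,w)+d(x,y)\le\max\{d(u,x)+d(w,y),\,d(u,y)+d(w,x)\}+\delta,\label{eq:four}\\
  d(x,y)\le d_\gamma(x)+|t(x)-t(y)|+d_\gamma(y)+\delta,\label{eq:projup}\\
  d(x,y)\ge d_\gamma(x)+|t(x)-t(y)|+d_\gamma(y)-\delta\quad\text{if }|t(x)-t(y)|\ge\delta\label{eq:projlow}
\end{gather}
(see \cite[Chapter III.H]{BH}). The next lemma says that a single nucleus near $\gamma$ is a barrier for the entire graph.

\begin{lemma}\label{lem:barrier}
Let $w$ be a nucleus with $d_\gamma(w)\le r$, and let $L=r+4\delta$. No Delaunay edge $xy$ has $t(x)\le t(w)-L$ and $t(y)\ge t(w)+L$.
\end{lemma}

\begin{proof}
Suppose that $xy$ is such an edge. By Lemma~\ref{lem:delaunay}(1) there is a point $u$ with $d(u,x)=d(u,y)\le d(u,w)$. Then \eqref{eq:four} gives
\[
  d(x,y)\le\max\{d(w,x),d(w,y)\}+\delta .
\]
But \eqref{eq:projup} and \eqref{eq:projlow} show that both $d(w,x)$ and $d(w,y)$ are at most $d(x,y)+r+2\delta-L=d(x,y)-2\delta$, a contradiction.
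\end{proof}

We will find barriers on the trajectory of the walk. When the edge lengths are integrable, the walk converges to the boundary and tracks a geodesic, as in \cite{Sak}. To avoid that assumption we adapt Furstenberg's method of stationary measures \cite{Fur}. The treatment of atoms is in the spirit of \cite{AHNR}.

\begin{lemma}\label{lem:field}
For a distributional lattice there are probability measures $(\nu_x)_{x\in\cP}$ on $\partial\M_-$, depending measurably and $H$--equivariantly on $(\cP,x)$, that almost surely have no atoms and satisfy
\[
  \nu_x=\frac1{\deg(x)}\sum_{y\sim x}\nu_y .
\]
\end{lemma}

\begin{proof}
An equivariant family is determined by its values on configurations rooted at $o$. Such families therefore form a convex, weak$^*$ compact subset of the dual of $L^1(C(\partial\M_-))$, taken over the degree--biased Palm measure. This set is nonempty because it contains the visual measures.

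Let $T$ denote averaging over neighbors. For an equivariant integrable family of continuous functions $\varphi_x$, reversibility gives
\[
  \E_\Q\,(T\nu)_{X_0}(\varphi_{X_0})=\E_\Q\,\nu_{X_0}((T\varphi)_{X_0}).
\]
It suffices to test against such families, as one can average over the compact stabilizer of $o$. Hence $T$ is weak$^*$ continuous, and the Markov--Kakutani theorem provides a fixed point $\nu$.

Let $m(x)$ be the largest mass of an atom of $\nu_x$. Then $m\le Tm$, and the two sides have equal expectation, so $m=Tm$ almost surely. As the graph is connected, $m$ is either identically zero or everywhere positive. In the second case, an atom of maximal mass for $\nu_x$ must have maximal mass for each $\nu_y$ with $y\sim x$. The finite set of maximal atoms is then independent of $x$, and so it is an equivariant function of $\cP$. If this had positive probability, averaging the uniform measure on that set would give an $H$--invariant probability measure on $\partial\M_-$. There is no such measure.
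\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(1)]
Given $(\cP,X_0)$, the sequence $\nu_{X_n}$ is a measure--valued martingale. It converges weakly to a measure $\nu_+$ with conditional mean $\nu_{X_0}$. Define
\[
  \sigma(x,r)=\sup_{z\in\M_-}\nu_x\{\zeta:(\zeta|z)_x\ge r\}.
\]
These sets have uniformly small visual diameter from $x$ when $r$ is large, and $\nu_x$ has no atoms. So $\sigma(x,r)\to0$ as $r\to\infty$. If $\sigma(X_n,r)\le\epsilon$, then taking $z=o$ shows that $\nu_{X_n}$ gives mass at least $1-\epsilon$ to
\[
  \{\zeta:(\zeta|X_n)_o>d_{\M_-}(o,X_n)-r\}.
\]
Consequently,
\begin{equation}\label{eq:atom}
  \text{if }X_{n_k}\to\xi\in\partial\M_-\text{ and }\sigma(X_{n_k},r)\le\epsilon,\text{ then }\nu_+(\{\xi\})\ge1-\epsilon .
\end{equation}

By the ergodic theorem, for each $\epsilon>0$ there is almost surely an $r$ for which the times with $\sigma(X_n,r)\le\epsilon$ have positive density. The graph is infinite, so the times spent in any finite set have density zero. Thus a subsequence as in \eqref{eq:atom} exists for every $\epsilon$, and $\nu_+$ is a point mass $\delta_{\xi_+}$. Since no $\nu_x$ has an atom, the walk visits each vertex finitely often. Applying \eqref{eq:atom} again, we see that for each fixed $r$, $X_n\to\xi_+$ along the times with $\sigma(X_n,r)\le1/3$.

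The backward walk gives a point $\xi_-$ in the same way. Given $(\cP,X_0)$, the points $\xi_\pm$ are independent with law $\nu_{X_0}$, so they are distinct. Let $\gamma$ be the geodesic from $\xi_-$ to $\xi_+$. It is unchanged by time shifts.

Call a time $n$ \emph{$r$--regular} if $\sigma(X_n,r)\le1/3$ and $d_\gamma(X_n)\le r$. Along the $r$--regular times, $t(X_n)\to\pm\infty$ as $n\to\pm\infty$. Put $L=r+4\delta$. Call $n$ an \emph{$(r,J)$--cut time} if it is $r$--regular and
\[
  \operatorname{sign}(m-n)\bigl(t(X_m)-t(X_n)\bigr)\ge2L
\]
for every $r$--regular $m$ with $|m-n|\ge J$. Almost surely $0$ is an $(r,J)$--cut time for some integers $r$ and $J$. By the ergodic theorem, almost surely there are $r$ and $J$ whose cut times have positive density.

Choose such cut times $0\le n_1<n_2<\cdots$ with $n_{i+1}-n_i\ge J$ and $n_k=O(k)$. The sets $\{x:|t(x)-t(X_{n_i})|<L\}$ are disjoint. By Lemma~\ref{lem:barrier}, every path from $X_{n_1}$ to $X_{n_k}$ has a vertex in each of them for $1<i<k$. Hence $d_G(X_0,X_{n_k})\ge k-2-n_1$, and $s^G>0$.
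\end{proof}

\section{Graph speed in higher rank}
\label{sec:higher}

In this section $\M$ is nonamenable of rank at least two. We first build point processes whose Delaunay graphs cover a prescribed large distance in a bounded expected number of steps. We then insert a sequence of them into increasingly sparse regions, each of which provides a route between the endpoints of the walk. It suffices to construct an $H$--invariant example. Averaging its law over the compact quotient of the isometry group by $H$ makes it stationary, without changing the law of the rooted graph.

If $j\ge1$, write $\M=\Y\times\R$ and call the last coordinate the \emph{height}. A pair of points is \emph{admissible} if $j=0$, or if $j\ge1$ and the two points have the same height.

An $H$--invariant process is \emph{tame} with constant $\rho\ge1$ if almost surely its $\rho$--neighborhood is $\M$ and each unit ball contains at most $\rho$ of its points. Its edges then have length at most $2\rho$. Applying Lemma~\ref{lem:delaunay}(2) to a neighborhood of a geodesic gives
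\begin{equation}\label{eq:crude}
  d_G(x,y)\le e^{C\rho}(1+d(x,y)).
\end{equation}
We write $d_\Pi$ for the graph distance in the Delaunay graph of $\Pi$.

\subsection*{Processes with short paths}

\begin{proposition}\label{prop:fast}
There is a constant $c_0$ with the following property. For arbitrarily large $p$ there are a tame process $\Pi$ and a measurable choice of nuclei $a(z)\in\Pi$, $z\in\M$, with $d(z,a(z))$ bounded by a constant, so that
\[
  \E\,d_\Pi(a(z),a(z'))\le c_0
\]
for every admissible pair with $d(z,z')\le p$.
\end{proposition}

\begin{proof}[Proof when $j=0$]
Here $\M_-$ has rank at least two. Fix $p$. Let $A$ be a Poisson process of small intensity $\lambda$, and define $R$ by $\lambda f(R)=1$. We first show that the points of $A$ nearest to $z$ and $z'$ are equal or adjacent with probability tending to one as $\lambda\to0$. Without a compact factor this follows from \cite{GR}. We include a direct proof.

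Fix $K>0$ and let $R'=R+K+2p$. By Lemma~\ref{lem:cheeger}, both nearest points lie in $N_{R'}(z)$ except with probability $\exp(-e^{hK})$. By \eqref{eq:upper}, $\lambda f(R'+1)\le C_1$, where $C_1$ depends on $K$ and $p$ but not on $\lambda$.

Take distinct $x,x'\in N_{R'}(z)$. Their $\M_-$ coordinates lie in a two--dimensional flat. On the perpendicular bisector in this flat, take the points at distances $i\sqrt{R'}/m$ from the midpoint, $1\le i\le m$, all on one side. Pair each with a fixed midpoint of the $\M_c$ coordinates of $x$ and $x'$. This gives points $u_1,\dots,u_m\in\M$ with
\[
  d(u_i,x)=d(u_i,x')\le\sqrt{R'^2+R'}<R'+1 .
\]
If one of the balls $B_i=B(u_i,R'+1)$ misses $A$, then $x\sim x'$ in $A\cup\{x,x'\}$.

The representation of $H_-$ on $L^2(\M)$ is tempered, and the indicator of a ball is fixed by a maximal compact subgroup. So \cite[Theorem 2]{CHH} gives
\[
  \vol(B_i\cap gB_i)\le\Xi(g)\vol(B_i)\qquad(g\in H_-),
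\]
where the Harish-Chandra function $\Xi$ tends to $0$ as $d(u_i,gu_i)\to\infty$. For fixed $m$ it follows that $\lambda\vol(B_i\cap B_k)\to0$ for $i\ne k$. Hence the probability that every $B_i$ meets $A$ is at most $(1-e^{-C_1})^m+o(1)$, uniformly in $x,x'$.

Let $F$ be the event that the two nearest points are distinct and are not joined in this way. By the Mecke formula,
\[
  \limsup_{\lambda\to0}\Pr[F]\le\exp(-e^{hK})+C_1^2(1-e^{-C_1})^m .
\]
Choosing $K$ and then $m$ makes the right side as small as we like.

On $F$, Lemma~\ref{lem:delaunay}(2) applied to $B(z,p+1)$ bounds the graph distance by the number $N$ of points of $A$ within distance $d(z,A)+2p+2$ of $z$. The variable $\lambda f(d(z,A))$ is exponential with mean one. Given $d(z,A)$, the variable $N-1$ is Poisson, and by \eqref{eq:upper} its mean is at most $C_p(1+\lambda f(d(z,A)))$. So $\E N^2$ is bounded uniformly in $\lambda\le1$. We can therefore fix $K$, $m$ and $\lambda$ so that $\E[N;F]\le1$.

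It remains to make $A$ tame. For large $\rho$ let $A'=\{x\in A:|A\cap B(x,2)|\le\rho\}$. Let $\Pi$ consist of $A'$ and of those points of an independent stationary net that are at distance more than $\rho$ from $A'$. Then $\Pi$ is tame with constant $\rho+C$. Let $a(z)$ be a point of $\Pi$ nearest to $z$.

If $\Pi=A$ in $B(z,10\rho)$ and $d(z,A)\le\rho$, then the bounds above apply to $\Pi$. This event fails with probability at most
\[
  Cf(12\rho)\Bigl(\Pr[\operatorname{Poisson}(\lambda f(2))\ge\rho-1]+e^{-\lambda f(\rho)}\Bigr),
\]
which decays faster than any exponential in $\rho$. By \eqref{eq:crude}, the failure contributes at most $1$ to the expectation when $\rho$ is large. So $c_0=3$ suffices.
\end{proof}

When $\M=\Y\times\R$ we prescribe the edges by hand, using different heights to keep them from obstructing each other.

\begin{proof}[Proof when $j\ge1$]
Let $g$ be the volume growth function of $\Y$, and let $h$ be given by Lemma~\ref{lem:cheeger} for $\Y$. Let $b$ be an integer, to be chosen in terms of $\M$ only. Let $q$ be large, and put $p=q-2$.

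\emph{The points.} Take independent stationary nets $\Lambda$ and $\Lambda'$ in $\Y$. A \emph{link} is a pair of points of $\Lambda$ at distance at most $q$. Two links \emph{conflict} if they have endpoints within distance $6q$ of each other. Color the links greedily, in the order given by independent uniform labels. This is an invariant coloring by colors $1,\dots,\chi$, with $\chi\le e^{Cq}$, in which conflicting links get different colors. Set $R=5q\chi$.

Let $A$ be obtained by keeping each point of $\Lambda'$ independently with probability $1/g(R+bq/2)$. Define the \emph{level} of $y\in\Y$ as $\ell(y)=d(y,A)$. Call $y\in\Lambda$ \emph{good} if $R\le\ell(y)<R+bq$. Counting the points of $\Lambda'$ in balls and using Lemma~\ref{lem:cheeger}, we get for $y\in\Lambda$
\begin{equation}\label{eq:bad}
\begin{split}
  \Pr[y\text{ is not good}\mid\Lambda]
  &\le\frac{Cg(R+1)}{g(R+bq/2)}+\exp\Bigl(-\frac{c\,g(R+bq-1)}{g(R+bq/2)}\Bigr)\\
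  &\le Ce^{-hbq/2}.
\end{split}
\end{equation}

The function $\ell$ is differentiable almost everywhere, and $\Lambda$ is independent of $A$. So almost surely each $y\in\Lambda$ has a unique minimizing geodesic to $A$. For good $y$, let $\hat y\in A$ be its endpoint. Let $y_0,y_1,\dots$ be the points of this geodesic with levels $R,R+q,\dots$, and let $y^*$ be the last of them. There are at most $b$ such points, and $d(y,y^*)<q$. Let $W\subset\Y\times\R$ consist of the following:
\begin{enumerate}
  \item the \emph{hub} $(\hat y,0)$ and the \emph{foot} $(\hat y,-2R)$, for each good $y$;
  \item the points $(y_k,4qi)$, for each good $y$, each $k$ and each color $i$;
  \item the points $(y^*,4qi-2q)$ and $(y'^*,4qi-2q)$, for each link $\{y,y'\}$ of color $i$ whose endpoints are both good.
\end{enumerate}
Add the points of an independent stationary net of $\M$ that have heights in $[-3R,-2R]$. Repeat the resulting set with period $5R$ in the height, and shift it by a uniform height in $[0,5R]$. This is $\Pi$. It is tame, since every point of $W$ is within a bounded distance of a point of $\Lambda$ that produced it.

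\emph{The edges.} We use Lemma~\ref{lem:delaunay}(3) and one observation. Suppose that $u$ is an interior point of a minimizing geodesic to $A$, and that $|\ell(v)-\ell(u)|=d(u,v)$. Since geodesics do not branch, $v$ is the point at distance $d(u,v)$ from $u$ along that geodesic or its extension, in the direction given by the sign of $\ell(v)-\ell(u)$. Now let $t=4qi$, so that $0<t<R$.

First, $(y_k,t)\sim(y_{k-1},t)$. The closed ball having these points as a diameter contains no nuclei at other heights. All nuclei at height $t$ have levels in $R+q\Z$. So any nucleus in the ball differs in level from the center by exactly $q/2$, and by the observation it is one of the two given points.

Second, $(y_0,t)\sim(\hat y,0)$. Put $r=(R^2+t^2)/(2R)<R$, and let $u$ be the point of level $R-r$ on the geodesic from $y$ to $\hat y$. Since $(R-r)^2+t^2=r^2$, both points lie on the sphere of radius $r$ about $(u,t)$. The closed ball has heights in $(-R,2R)$, so it can only contain hubs and points of types (2) and (3). The latter have level at least $R$, so by the observation only $(y_0,t)$ lies in the ball. The other hubs lie outside it, because $\hat y$ is the unique point of $A$ nearest to $u$.

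Third, if $\{y,y'\}$ is a link of color $i$ with good endpoints, its two points of type (3) are equal or adjacent. A closed ball having them as a diameter has radius at most $3q/2$, so it contains no nuclei at other heights. Its projection to $\Y$ lies within $4q$ of $y$, whereas the points coming from other links of color $i$ project more than $5q$ away from $y$.

Finally, a point $(y^*,t-2q)$ of type (3) is adjacent to $(y^*,t)$, and each hub is adjacent to its foot. In both cases the two points are vertically aligned, and no nucleus has a height strictly between theirs.

\emph{The estimate.} Given $z\in\M$, use the copy of $W$ whose hubs have the greatest height not exceeding that of $z$. Let $y\in\Lambda$ be nearest to the $\Y$ coordinate of $z$. If $y$ is good, let $a(z)$ be its hub. Otherwise let $a(z)$ be a nucleus nearest to $(y,-2R)$.

Let $z,z'$ be admissible with $d(z,z')\le p$. The corresponding points $y,y'$ are equal or form a link. If both are good, the edges above join $a(z)$ to $a(z')$ in at most $2b+3$ steps. In any case, each of $a(z)$ and $a(z')$ is within one step of a nucleus at bounded distance from the height $-2R$. Near that height the nuclei are feet or points of the net of $\M$. They are therefore dense and of bounded multiplicity there, with constants depending only on $\M$. Lemma~\ref{lem:delaunay}(2) then gives $d_\Pi(a(z),a(z'))\le C(R+bq)$. By \eqref{eq:bad},
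\[
  \E\,d_\Pi(a(z),a(z'))\le2b+3+C(R+bq)e^{-hbq/2}.
\]
We have $R\le e^{Cq}$ with $C$ independent of $b$. So we can fix $b$ for which the right side is at most $2b+4$ for all large $q$.
\end{proof}

\subsection*{Sparse regions}

The next lemma provides regions that the walk does not notice before time $n$, but that contain a route between its endpoints. Poisson processes of horoballs also underlie the ideal Voronoi tessellations of \cite{DCELU,FMW}. Here we use horoballs of two singular types.

\begin{lemma}\label{lem:zones}
There is a constant $C_0$ with the following property. Let $\cP$ be tame with constant $\rho$, and let $w\ge1$. There are numbers $\epsilon_n\to0$ and $H$--invariant random closed sets $Z_n$, independent of $\cP$ and the walk, with $d(o,Z_n)\to\infty$ in probability. With $\Q$--probability tending to one they satisfy the following.
\begin{enumerate}
  \item $d(X_i,Z_n)>w$ for $0\le i\le n$.
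  \item There is a path of length at most $C_0\rho n$, made of at most two minimizing geodesics with admissible endpoints, whose $w$--neighborhood lies in $Z_n$. It begins within $\epsilon_nn$ of $X_0$ and ends within $\epsilon_nn$ of $X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $j\ge1$. The height increments of the walk are bounded and stationary. By the ergodic theorem, the forward and backward walks have limiting vertical velocities $v$ and $-v$. Given $(\cP,X_0)$ these velocities are independent and identically distributed, so $v=0$. We can therefore choose $L_n\to\infty$ with $L_n=o(n)$ so that the range of heights up to time $n$, divided by $L_n$, tends to $0$ in probability.

Let $Z_n$ be the set of points with height in $U+L_n\Z+[-w,w]$, where $U$ is uniform on $[0,L_n]$. Then (1) holds with probability tending to one. For (2), move $X_0$ and $X_n$ vertically to the height in $U+L_n\Z$ nearest that of $X_0$, and join them by a geodesic. Its length is at most $2\rho n$.

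Now suppose that $j=0$. We use standard facts about the Tits boundary of $\M_-$, for which see \cite[Chapters 2 and 3]{Ebe}. There are at least two types of vertices in this boundary. So we can choose $H$--orbits $O_1,O_2$ of vertices such that $O_2$ is not the type opposite to $O_1$. Any two boundary points lie in a common apartment, and the Weyl group is finite. Hence the Tits angle between a point of $O_1$ and a point of $O_2$ is at most some $\vartheta<\pi$.

Let $\beta_\xi$ be the Busemann function of $\xi$ with $\beta_\xi(o)=0$, viewed as a function on $\M$. Let $\mu_k$ be the probability measure on $O_k$ that is invariant under the stabilizer of $o$. The stabilizer in $H_-$ of a vertex is a maximal parabolic subgroup. Its modular function and its Busemann character both factor through its one--dimensional split center. So for some $\kappa_k>0$, the analogue of $\mu_k$ at the point $x$ is $e^{-\kappa_k\beta_\xi(x)}d\mu_k(\xi)$. It follows that the measure
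\[
  \kappa_ke^{\kappa_kt}\,dt\,d\mu_k(\xi)
\]
on the horoballs $\{\beta_\xi\le-t\}$ is $H$--invariant. It gives mass $e^{\kappa_kr}$ to the horoballs within distance $r\ge0$ of any given point.

Let $Z_n$ be the union of two independent Poisson processes of horoballs, whose intensities are $n^{-2}$ times these measures. A given point is within distance $r$ of $Z_n$ with probability $O_r(n^{-2})$, which proves (1). With probability tending to one, some horoball centered at a point $\xi\in O_1$ is within $\sqrt n$ of $X_0$, and some horoball centered at a point $\xi'\in O_2$ is within $\sqrt n$ of $X_n$. Choose points $z$ and $z'$ at depth at least $w$ in these horoballs, within $\sqrt n+w$ of $X_0$ and $X_n$ respectively.

Let $\zeta$ be the Tits midpoint of $\xi$ and $\xi'$. Angles at points of $\M_-$ are at most Tits angles. So along any ray towards $\zeta$, both $\beta_\xi$ and $\beta_{\xi'}$ decrease at rate at least $\cos(\vartheta/2)$. Follow the ray from $z$ for distance $d(z,z')/\cos(\vartheta/2)$ to a point $u$. Then $\beta_\xi(u)\le\beta_\xi(z)$ and
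\[
  \beta_{\xi'}(u)\le\beta_{\xi'}(z)-d(z,z')\le\beta_{\xi'}(z').
\]
Busemann functions are convex, so $[z,u]$ stays at depth at least $w$ in the first horoball, and $[u,z']$ stays at depth at least $w$ in the second. Their total length is at most $(1+2/\cos(\vartheta/2))\,d(z,z')$. Since $d(z,z')\le3\rho n$ for large $n$, this proves (2).
\end{proof}

\subsection*{The construction}

For integers $l\ge0$, put
\[
  M_l(\cP)=\sum_{x\in\cP\cap B(o,1)}\bigl(\deg(x)+\diam\cV(x)\bigr)^l .
\]

\begin{lemma}\label{lem:step}
Let $\cP$ be tame, and let $\eta\in(0,1)$, $r\ge1$ and $k\ge1$. There are an integer $n$ and a tame process $\cP'$, coupled with $\cP$, so that
\begin{enumerate}
  \item $\cP'=\cP$ in $B(o,r)$ with probability at least $1-\eta$;
  \item $\E M_l(\cP')\le\E M_l(\cP)+\eta$ for all $l\le k$;
  \item $\E_{\Q'}\,d_{\cP'}(X_0,X_n)\le\eta n$, where $\Q'$ is the law $\Q$ for $\cP'$.
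\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the constant of $\cP$. Take $\Pi$ from Proposition~\ref{prop:fast}, independent of everything else, with $p\ge8c_0C_0\rho/\eta^2$. Let $\rho_1$ be its constant. By \eqref{eq:crude} we can choose $w\ge3\rho+\rho_1$ so large that whenever $d(z,z')\le p$, every shortest path in $\Pi$ from $a(z)$ to $a(z')$ stays in $B(z,w-3\rho_1)$. Take $Z_n$ from Lemma~\ref{lem:zones}, and set
\[
  \cP'=(\cP\setminus Z_n)\cup(\Pi\cap N_{\rho_1}(Z_n)).
\]
This process is tame with constant $\rho+\rho_1$, for every $n$. It agrees with $\Pi$ in $Z_n$ and with $\cP$ outside $N_{\rho_1}(Z_n)$. Since $d(o,Z_n)\to\infty$, (1) holds for large $n$. By Lemma~\ref{lem:delaunay}(4) and bounded convergence, so does (2). For the same reason, the total mass of \eqref{eq:Q} for $\cP'$ converges to that for $\cP$.

Run the walk on $\cP$, and let $E_n$ be the event in Lemma~\ref{lem:zones}. On $E_n$, divide the path given there into at most $C_0\rho n/p+2$ admissible steps of length at most $p$, with endpoints $z_0,z_1,\dots$. By the choice of $w$ and Lemma~\ref{lem:delaunay}(4), the shortest paths in $\Pi$ between consecutive nuclei $a(z_i)$ are also paths in $\cP'$. Using \eqref{eq:crude} to reach the two ends, we get
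\[
  d_{\cP'}(X_0,X_n)\le o(n)+\sum_id_\Pi(a(z_i),a(z_{i+1})).
\]
The event $E_n$ and the points $z_i$ are independent of $\Pi$. So the expectation of the right side on $E_n$ is at most $c_0C_0\rho n/p+o(n)\le\eta^2n/8+o(n)$. By Markov's inequality,
\begin{equation}\label{eq:markov}
  \Q\bigl[E_n\cap\{d_{\cP'}(X_0,X_n)\le\eta n/2\}\bigr]\ge1-\eta/4-o(1).
\end{equation}

On $E_n$, each of $X_0,\dots,X_n$ has the same neighbors in $\cP$ and in $\cP'$. So before normalization, such a trajectory has the same weight under $\Q$ and under $\Q'$. As the ratio of the normalizations tends to one, \eqref{eq:markov} gives
\[
  \Q'[d_{\cP'}(X_0,X_n)\le\eta n/2]\ge1-\eta/2
\]
for large $n$. Since $d_{\cP'}(X_0,X_n)\le n$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(2)]
Let $\cP_1$ be a stationary net, and put $n_1=1$ and $r_0=0$. Suppose that $\cP_k$ is tame with constant $\rho_k$ and that $n_k$ is defined. Apply Lemma~\ref{lem:step} with $\eta=2^{-k}$ and $r=r_k:=r_{k-1}+10\rho_kn_k$ to obtain $\cP_{k+1}$ and $n_{k+1}$.

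By Borel--Cantelli, the sets $\cP_k$ are almost surely eventually constant in each ball. Their limit $\cP$ is $H$--invariant and nonempty. The event $F_k$ that $\cP\ne\cP_k$ in $B(o,r_k)$ has probability at most $2^{1-k}$. By Lemma~\ref{lem:delaunay}(4), $M_l(\cP)=M_l(\cP_k)$ off $F_k$. Fatou's lemma therefore gives
\[
  \E M_l(\cP)\le\sup_k\E M_l(\cP_k)<\infty
\]
for every $l$. So $\cP$ has positive finite intensity, and under its Palm law $\deg(o)$ and $\diam\cV(o)$ have all moments. The expected volume of $\cV(o)$ is the reciprocal of the intensity, by mass transport. Hence $\cP$ gives a distributional lattice.

Finally, let
\[
  \Phi_n(\cP)=\sum_{x\in\cP\cap B(o,1)}\deg(x)\,\frac{\mathbf{E}_x\,d_\cP(x,X_n)}{n}\le M_1(\cP),
\]
where $\mathbf{E}_x$ averages over the walk started at $x$. Off $F_k$, the graphs of $\cP$ and $\cP_k$ agree within $n_k$ steps of $B(o,1)$, and so $\Phi_{n_k}(\cP)=\Phi_{n_k}(\cP_k)$. By Lemma~\ref{lem:step}(3),
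\[
  \E\,\Phi_{n_k}(\cP)\le2^{1-k}\,\E M_1(\cP_k)+\E[M_1(\cP);F_k]\longrightarrow0 .
\]
By \eqref{eq:kingman}, $s^G=0$ almost surely.
\end{proof}

\begin{thebibliography}{AHNR16}

\bibitem[AHNR16]{AHNR}
O.~Angel, T.~Hutchcroft, A.~Nachmias, and G.~Ray, \emph{Unimodular hyperbolic triangulations: circle packing and random walk}, Invent. Math. \textbf{206} (2016), 229--268.

\bibitem[AL07]{AL}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer-Verlag, Berlin, 1999.

\bibitem[BKP21]{BKP}
I.~Benjamini, Y.~Krauz, and E.~Paquette, \emph{Anchored expansion of Delaunay complexes in real hyperbolic space and stationary point processes}, Probab. Theory Related Fields \textbf{181} (2021), 197--209.

\bibitem[BPP18]{BPP}
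I.~Benjamini, E.~Paquette, and J.~Pfeffer, \emph{Anchored expansion, speed and the Poisson--Voronoi tessellation in symmetric spaces}, Ann. Probab. \textbf{46} (2018), 1917--1956.

\bibitem[CHH88]{CHH}
M.~Cowling, U.~Haagerup, and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[CP04]{CP}
D.~Chen and Y.~Peres, \emph{Anchored expansion, percolation and speed}, with an appendix by G.~Pete, Ann. Probab. \textbf{32} (2004), 2978--2995.

\bibitem[DCE$^+$23]{DCELU}
M.~D'Achille, N.~Curien, N.~Enriquez, R.~Lyons, and M.~\"Unel, \emph{Ideal Poisson--Voronoi tessellations on hyperbolic spaces}, arXiv:2303.16831.

\bibitem[Ebe96]{Ebe}
P.~B. Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, Chicago, 1996.

\bibitem[Eri03]{Eri}
J.~Erickson, \emph{Nice point sets can have nasty Delaunay triangulations}, Discrete Comput. Geom. \textbf{30} (2003), 109--132.

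\bibitem[FMW23]{FMW}
M.~Fraczyk, S.~Mellick, and A.~Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, arXiv:2307.01194.

\bibitem[Fur63]{Fur}
H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem[GR25]{GR}
J.~Greb\'ik and K.~Recke, \emph{Poisson--Voronoi percolation in higher rank}, arXiv:2504.02435.

\bibitem[HKPV09]{HKPV}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, American Mathematical Society, Providence, RI, 2009.

\bibitem[Paq18]{Paq}
E.~Paquette, \emph{Distributional lattices on Riemannian symmetric spaces}, Unimodularity in randomly generated graphs, Contemp. Math., vol.~719, American Mathematical Society, 2018. Numbering as in arXiv:1707.00308.

\bibitem[Sak24]{Sak}
K.~Sakamoto, \emph{Dimension formula for harmonic measures in invariant random graphs on Gromov hyperbolic spaces}, arXiv:2403.11406.

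\bibitem[Wol11]{Wolf}
J.~A. Wolf, \emph{Spaces of constant curvature}, sixth ed., AMS Chelsea Publishing, Providence, RI, 2011.

\end{thebibliography}

\end{document}
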